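\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rms}{rms}
\DeclareMathOperator{\clip}{clip}

\title{Tight Space Bounds for Counting Spanning Trees in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the memory needed to approximate the number of spanning trees of an $n$-vertex graph whose edges arrive in a stream. To our knowledge, even for a constant-factor approximation, the one-pass complexity was only known to lie between roughly $n$ and $n^2$.

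With one pass, a $(1\pm\eps)$-approximation takes $\tTheta(n^{3/2}/\eps)$ bits.\footnote{The notation $\tO$, $\widetilde\Omega$, $\tTheta$ suppresses powers of $\log n$. All space bounds in the abstract are capped at $n^2$.} The lower bound applies to every summary of a graph that remains usable when more edges are added. For such summaries, the $n^{3/2}$ threshold met in determinant-preserving sparsification (Durfee et al., FOCS 2017) is therefore unavoidable.

With two passes the answer drops to $\tTheta(n^{4/3}/\eps^{2/3})$, and $p$ passes save at most a further factor of $\tO(p)$. These bounds allow weights or parallel edges. For simple unweighted graphs, the corresponding answers are $\tTheta(n^{4/3}/\eps^{2/3})$ for one pass and $\tTheta(n^{5/4}/\eps^{1/2})$ for two.
\end{abstract}

\section{Introduction}

Much of what can be computed from a graph stream in small space is computed through the graph Laplacian. Its whole quadratic form can be preserved to within $1\pm\eps$ in $\tO(n/\eps^2)$ bits, even under deletions~\cite{KLM14}. If each query only has to succeed with good probability, then $\tO(n/\eps)$ bits suffice~\cite{ACK16,JS18,CGP18}. These \emph{for-each} sketches have led to tight streaming bounds for minimum cut and effective resistances~\cite{DGL24}, and recently for minimum cut in dynamic streams~\cite{LNSW26}. Cheng, Li, Lin, Tai, Woodruff, and Zhang~\cite{CLL24} found the optimal size of cut sketches for balanced directed graphs.

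One classical function of the Laplacian is missing from this picture. By Kirchhoff's theorem, the number $\tau(G)$ of spanning trees of $G$ is the determinant of the Laplacian with one row and column removed. A spectral sparsifier of accuracy $\eta$ may move every eigenvalue by a factor of $1+\eta$, so it determines $\tau(G)$ only up to $e^{\Theta(\eta n)}$. For a constant-factor approximation, this is no better than storing the graph.

Durfee, Peebles, Peng, and Rao~\cite{DPPR17} showed that about $n^{3/2}$ sampled edges nevertheless preserve $\tau(G)$. With the dependence on the accuracy included, the best known size of these \emph{determinant sparsifiers} is about $n^{3/2}/\eps$, and they underlie several fast counting algorithms~\cite{DPPR17,CGP18,LS23}. The exponent $3/2$ comes from a variance calculation for random sampling that goes back to Janson~\cite{Jan94}. That calculation leaves open whether the exponent belongs to the problem or only to the method.

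To make this question meaningful, we must say what a summary is for, since $\tau(G)$ alone is a single number. A spectral sparsifier of $G$ can stand in for $G$ when further edges are added. A \emph{determinant sketch} should do the same: for any fixed graph $G'$, it should let us estimate $\tau(G+G')$. The memory of a one-pass streaming algorithm is such a sketch. The sampler of~\cite{DPPR17} does not come with this guarantee, because it needs very accurate effective resistances in the final graph.

We know of no earlier one-pass algorithm that approximates $\tau(G)$ to a constant factor in $o(n^2)$ bits. The lower bounds for the related problems of connectivity~\cite{HRR98} and effective resistance~\cite{DGL24} are only near-linear in $n$ at constant accuracy. In this paper we close this gap, for one pass and for several.

\subsection{Our Results}

Graphs may have integer weights and parallel edges, unless they are called \emph{simple}. An \emph{$\eps$-estimate} of $\tau(G)$ is a number between $e^{-\eps}\tau(G)$ and $e^{\eps}\tau(G)$. For $\eps<1$ this is a $(1\pm\Theta(\eps))$-approximation, but we allow all $0<\eps\le\sqrt n$. For $t\in\{2,3,4\}$ put
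\[
s_t=\min\bigl\{n^2,\ n\,(n/\eps^2)^{1/t}\bigr\}.
\]
Omitting the cap at $n^2$ and logarithmic factors, the space complexity is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & one pass & any constant number $p\ge2$ of passes\\ \hline
general graphs & $n^{3/2}/\eps$ & $n^{4/3}/\eps^{2/3}$\\
simple graphs & $n^{4/3}/\eps^{2/3}$ & $n^{5/4}/\eps^{1/2}$
\end{tabular}
\end{center}

\medskip
{\noindent\bf Lower Bounds for One Pass.}
The exponent $3/2$ is forced on every determinant sketch, whether or not the sketch is a graph.

\begin{restatable}[One Pass]{theorem}{OnePass}\label{thm:one}
Let $0<\eps\le\sqrt n$. Every $\eps$-determinant sketch for $n$-vertex graphs has $\Omega(s_2)$ bits. Hence a one-pass algorithm that outputs an $\eps$-estimate of $\tau(G)$ needs $\Omega(s_2)$ bits. If $G$ is promised to be simple, it needs $\Omega(s_3)$ bits.
\end{restatable}

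{\noindent\bf Lower Bounds for Multiple Passes.}
Additional passes help, but the space stays polynomially above $n$.

\begin{restatable}[Multiple Passes]{theorem}{MultiPass}\label{thm:multi}
Let $0<\eps\le\sqrt n$. A $p$-pass algorithm that outputs an $\eps$-estimate of $\tau(G)$ needs $\Omega(s_3/p)$ bits. If $G$ is promised to be simple, it needs $\Omega(s_4/p)$ bits.
\end{restatable}

In particular, with $\tO(n)$ bits, a constant-factor approximation takes $\widetilde\Omega(n^{1/4})$ passes even on simple graphs.

\medskip
{\noindent\bf Algorithms.}
All four bounds are attained, and two passes always suffice.

\begin{restatable}[Upper Bounds]{theorem}{Upper}\label{thm:upper}
Let $0<\eps\le\sqrt n$. An $\eps$-estimate of $\tau(G)$ can be computed with $\tO(s_2)$ bits in one pass, and with $\tO(s_3)$ bits in two passes. For simple graphs, $\tO(s_3)$ bits suffice in one pass and $\tO(s_4)$ bits suffice in two.
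\end{restatable}

All three theorems concern insertion-only streams. We do not give algorithms for streams with deletions, and we do not optimize running time.

\subsection{Our Techniques}

Our starting point is the for-each lower bound of~\cite{CLL24}. There, a single edge changes a cut by less than the error of the sketch. Their remedy is to store information in a Hadamard basis. Every query then aggregates many edges, its signal grows like the square root of their number, and orthogonality keeps different queries from interfering. We carry this idea from cuts, which are linear in the edge weights, to the log-determinant, which is not.

\medskip
{\noindent\bf One-Pass Lower Bound.}
Alice holds a sign for each edge of a $k$-regular graph. A double cover~\cite{Gre96,BL06} turns the signs into an ordinary graph with fixed degrees. One sign affects $\ln\tau$ by only $O(1/k)$. However, Bob can place heavy edges along a whole perfect matching and choose their signs from a row of a Hadamard matrix. The linear term of $\ln\tau$ is then a Hadamard coefficient of Alice's signs on that matching, of size $\sqrt n/k$. This is visible when $k\approx\sqrt n/\eps$, and Bob recovers most of Alice's $\Theta(nk)$ signs by inverting the transform, as in the reconstruction attack of Dwork and Yekhanin~\cite{DY08}.

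The nonlinear terms have size about $n/k$, which is far more than the signal. What saves the argument is that their \emph{variance} is only $O(n/k^3)$, so Bob can subtract their mean.

\medskip
{\noindent\bf Multi-Pass Lower Bound.}
A second pass can evaluate any linear term exactly, so we move the signal to higher order. If both players put signs on the same edges, the quadratic term of $\ln\tau$ contains the inner product of their inputs. In a simple graph they cannot share edges. We then connect their edges through a fixed Hadamard block, which puts a rotated inner product into the cubic term.

\medskip
{\noindent\bf Upper Bounds.}
We use the degree-preserving sampling of short cycles in expanders due to Chu et al.~\cite{CGP18}, run in a stream by merge-and-reduce as in~\cite{DGL24}. Those works analyze quadratic forms. We prove a variance bound for arbitrary trace queries, in terms of a Frobenius norm. We then expand the log-determinant around one sparsifier, as in~\cite{HEB14}, and estimate each term from independent sparsifiers. With $\tO(nK)$ bits, the $j$-th term has error about $\sqrt n/K^{(j+1)/2}$. A second pass gains a factor of $\sqrt K$ in the total error. Simplicity gains another, because the inverse Laplacian of a simple graph is close to diagonal on its dense part.

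\section{Preliminaries}\label{sec:prelim}

Edge weights are positive integers with sum $n^{O(1)}$, and $\tau(G)$ is the sum over spanning trees of the product of their edge weights. Thus an edge of weight $w$ is equivalent to $w$ parallel edges. A simple graph has unit weights and no parallel edges. The Laplacian of $G$ is the symmetric matrix of the form $\sum_{e=uv}w_e(x_u-x_v)^2$. Deleting the row and column of a fixed \emph{root} vertex gives the \emph{reduced} Laplacian, whose determinant is $\tau(G)$.

We write $\norm{\cdot}$ for the Euclidean or operator norm and $\norm{\cdot}_F$ for the Frobenius norm. For $q$ a power of two, $H_q\in\{\pm1\}^{q\times q}$ is the Hadamard matrix, so $H_q/\sqrt q$ is orthogonal. We assume throughout that $n$ is sufficiently large.

\paragraph{Sketches and Streams.}
A streaming algorithm reads the weighted edges in an arbitrary order and must succeed with probability $2/3$. Its space is the number of bits it retains between updates.

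\begin{definition}[Determinant Sketch]
An $\eps$-determinant sketch is a randomized map from graphs $G$ to bit strings, together with a decoder. For all fixed graphs $G,G'$ on the same vertex set, the decoder, given $G'$ and the string for $G$, must return an $\eps$-estimate of $\tau(G+G')$ with probability at least $2/3$. Here $G+G'$ contains the edges of both graphs.
\end{definition}

In both models, the median of $O(1)$ independent copies reduces the failure probability to any desired constant.

\paragraph{Signed Graphs.}
Consider a weighted graph on a vertex set $V$ whose edges also carry signs. Let $D$ be its diagonal matrix of weighted degrees. Let $S$ be its signed adjacency matrix, in which parallel edges add. Its \emph{$w$-lift} is the following unsigned graph.
\begin{itemize}
\item Each $v\in V$ becomes two vertices $v^+,v^-$.
\item An edge $uv$ of sign $s$ becomes the edges $u^+v^{s}$ and $u^-v^{-s}$, each with the weight of $uv$.
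\item There are $w$ further vertices, one of them the root. Each is joined to every $v^+$ and $v^-$ by a unit edge.
\end{itemize}

\begin{lemma}[cf.~\cite{Gre96,BL06}]\label{lem:lift}
The $w$-lift $G$ satisfies $\ln\tau(G)=c+\ln\det(wI+D-S)$, where $c$ does not depend on the signs.
\end{lemma}
\begin{proof}
The reduced Laplacian commutes with the swap of all pairs $v^+,v^-$. Its determinant is thus the product of its determinants on symmetric and on antisymmetric vectors. On symmetric vectors, the quadratic form is positive definite and does not involve the signs. An antisymmetric vector has values $\pm x_v/\sqrt2$ at $v^\pm$ and is zero elsewhere. Its norm is $\norm x$, and the quadratic form equals $x^\top(wI+D-S)x$.
\end{proof}

We control nonlinear terms with a standard Poincar\'e inequality; see~\cite[Chapter 3]{BLM13}.

\begin{lemma}\label{lem:poincare}
If $g$ is concave and differentiable on $[-1,1]^d$ and $z$ is uniform in $\{\pm1\}^d$, then $\Var g(z)\le2\,\E\norm{\nabla g(z)}^2$.
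\end{lemma}
\begin{proof}
Let $z^{(i)}$ be $z$ with $z_i$ replaced by an independent copy $z_i'$. The Efron--Stein inequality gives $\Var g\le\sum_i\E\,(g(z^{(i)})-g(z))_+^2$. By concavity, $g(z^{(i)})-g(z)\le\partial_ig(z)(z_i'-z_i)$. Finally, $\E[(z_i'-z_i)^2\mid z]=2$.
\end{proof}

\paragraph{Parameters for the Lower Bounds.}
Let $C$ be a large integer constant, and let $m$ be the largest power of two with $10Cm\le n$. Let $k\le m$ be a power of two, and put
\[
w=Ck,\qquad N=mk.
\]
Our graphs have at most $10Cm$ vertices. We pad them to $n$ vertices with leaves attached to the root by unit edges, which does not change $\tau$.

Each reduction yields a communication lower bound of $\Omega(N)$ under a condition
\begin{equation}\label{eq:k}
k^t\le c_0\,m/\eps^2,
\end{equation}
where $c_0>0$ depends only on $C$. The largest admissible $k$ gives $N=\Omega(s_t)$.

If no $k$ is admissible, then $s_t=O(n)$ and the connectivity lower bound suffices, because an estimate reveals whether $\tau>0$. Indeed, take an edge $ab$ and $n-2$ other vertices. Alice joins $a$ to the vertices outside her set, and Bob joins $b$ to the vertices outside his. This simple graph is connected exactly when the sets are disjoint, and deciding that takes $\Omega(n)$ bits~\cite{KS92}.

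\section{Counting Spanning Trees in One Pass}

This section proves the lower bounds for sketches and for single-pass algorithms.

\OnePass*

We reduce from the distributional Index problem.

\begin{lemma}[\cite{KNR99}]\label{lem:index}
Let $s\in\{\pm1\}^N$ and $e\in[N]$ be independent and uniform. If Bob, knowing $e$, can output $s_e$ with probability at least $2/3$ after one message from Alice, who knows $s$, then the message has $\Omega(N)$ bits.
\end{lemma}

Both parts of the theorem use one construction. It has a parameter $q$, which is $m$ for general graphs and $m/k$ for simple graphs.

\medskip
{\noindent\bf Construction of $G$.}
The base graph has vertices $u_i,v_i$ for $i\in\mathbb Z_m$, and edges $u_iv_{i+j}$ for $0\le j<k$. It is a union of $k$ edge-disjoint perfect matchings. Split each of them into \emph{groups} of $q$ edges.

Alice gives the $N$ base edges unit weights and signs $s\in\{\pm1\}^N$. Let $S(s)$ be her signed adjacency matrix. Bob chooses a group $T$ and a row $h$ of $H_q$, indexed by $T$. For each $e\in T$, he adds a parallel edge of weight $w$ and sign $h_e$. Let $G$ be the $w$-lift of the resulting signed graph. Bob owns the $2q$ edges of weight $w$, and Alice owns the rest. Her edges do not depend on $T$ or $h$.

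In the simple case, Bob replaces each of his edges by $2w$ paths of length two, with unit weights and new middle vertices. This uses $4qw=4Cm$ new vertices and makes $G$ simple. Eliminating a middle vertex from the reduced Laplacian takes a factor of $2$ out of the determinant and leaves an edge of weight $1/2$. So the replacement multiplies $\tau(G)$ by a known number.

The next lemma shows that $\ln\tau(G)$ reveals the normalized Hadamard coefficient $F_h=\inner{h,s_T}/\sqrt q$.

\begin{lemma}\label{lem:signal}
Fix $T$ and $h$, and let $s$ be uniform. There are numbers $\mu$ and $\alpha\ge1/(4w)$, not depending on $s$, such that
\[
\frac{\mu-\ln\tau(G)}{\alpha\sqrt q}=F_h+\zeta,\qquad\text{where}\quad\E\,\zeta^2\le\frac{128}{C^2}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lift}, $\ln\tau(G)=c+\ln\det(Q-S(s))$ for a block diagonal matrix $Q$. It has the entry $k+w$ at each vertex not covered by $T$, and the block
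\[
\begin{pmatrix}k+2w&-wh_e\\-wh_e&k+2w\end{pmatrix}
\]
on the endpoints of each $e\in T$. We have $Q\succeq(k+w)I$, and $\norm{S(s)}\le k$ for all $s\in[-1,1]^N$. Hence $Q-S(s)\succeq wI$ on this whole cube.

The off-diagonal entries of $Q^{-1}$ are $wh_e/((k+w)(k+3w))$ on the edges $e\in T$, and zero elsewhere. Since $S(s)$ has zero diagonal,
\[
\tr(Q^{-1}S(s))=\alpha\inner{h,s_T},\qquad\text{where}\quad\alpha=\frac{2w}{(k+w)(k+3w)}\ge\frac1{4w}.
\]
Define $g(s)=\ln\det(Q-S(s))+\tr(Q^{-1}S(s))$, so that $\ln\tau(G)=c-\alpha\sqrt q\,F_h+g(s)$. The function $g$ is concave on the cube. Its partial derivative along the edge $uv$ is $-2R_{uv}$, where
\[
R=(Q-S(s))^{-1}-Q^{-1}=(Q-S(s))^{-1}S(s)\,Q^{-1}.
\]
Therefore $\norm{\nabla g}^2\le2\norm R_F^2\le2\norm{S(s)}_F^2/w^4\le4N/w^4$. Lemma~\ref{lem:poincare} gives $\Var g\le8N/w^4$.

Set $\mu=c+\E g$ and $\zeta=(\E g-g)/(\alpha\sqrt q)$. Using $q\ge m/k$,
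\[
\E\,\zeta^2\le\frac{8mk}{w^4}\cdot\frac{16w^2}{q}\le\frac{128k^2}{w^2}=\frac{128}{C^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Assume $\eps\le\sqrt q/(80w)$. This is condition~\eqref{eq:k}, with $t=2$ when $q=m$ and $t=3$ when $q=m/k$. Alice sends Bob $O(1)$ independent sketches of her edges, or $O(1)$ independent memory states of the streaming algorithm after it has read them. For any fixed $T$ and $h$, Bob can then compute an $\eps$-estimate of $\tau(G)$ with failure probability at most $10^{-5}$.

\medskip
{\noindent\bf Recovering a sign from the tree counts.}
Let $T$ be the group containing Bob's index $e$. For every row $h$ of $H_q$, Bob substitutes his estimate for $\tau(G)$ in the left side of Lemma~\ref{lem:signal} and obtains a number $\widetilde F_h$. If the estimate is correct, the substitution adds an error of at most $\eps/(\alpha\sqrt q)\le1/20$. For large $C$, Chebyshev's inequality applied to $\zeta$ gives
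\[
\Pr\bigl[|\widetilde F_h-F_h|>1/10\bigr]\le10^{-4}.
\]
Let $\clip$ map a number to the nearest point of $[-10,10]$. Then
\[
\E\bigl(\clip\widetilde F_h-\clip F_h\bigr)^2\le\frac1{100}+\frac{400}{10^4}=0.05,
\qquad
\E\bigl(\clip F_h-F_h\bigr)^2\le\frac{\E F_h^4}{100}\le0.03.
\]
It follows that $\E(\clip\widetilde F_h-F_h)^2\le0.16$.

Bob forms $\widetilde s=q^{-1/2}\sum_h(\clip\widetilde F_h)\,h$ and outputs $\sign(\widetilde s_e)$. We have $s_T=q^{-1/2}\sum_hF_h\,h$, so orthogonality gives $\E\norm{\widetilde s-s_T}^2\le0.16q$. No independence between the different queries is needed here. Each wrong sign contributes at least $1$ to this squared norm, and $e$ is uniform in $T$. Bob therefore errs with probability at most $0.16$. By Lemma~\ref{lem:index}, Alice sends $\Omega(N)$ bits, and the choice of $k$ in Section~\ref{sec:prelim} finishes the proof.
\end{proof}

\section{Counting Spanning Trees in Multiple Passes}

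We now allow Alice and Bob to interact freely.

\MultiPass*

Section~\ref{sec:ip} introduces the hard communication problem. Section~\ref{sec:graph} embeds it in a graph, and Section~\ref{sec:red} completes the reduction.

\subsection{Inner Product Preliminaries}\label{sec:ip}

We use a result of Hadar, Liu, Polyanskiy, and Shayevitz.

\begin{lemma}[\cite{HLPS19}]\label{lem:hlps}
Suppose Alice and Bob hold the first and second coordinates of any number of i.i.d.\ jointly Gaussian pairs with standard marginals. An interactive protocol that distinguishes correlation $\rho$ from correlation $0$ with probability at least $2/3$ exchanges $\Omega(1/\rho^2)$ bits.
\end{lemma}

It implies a rotated form of the Gap-Hamming lower bound of~\cite{CR12}.

\begin{lemma}\label{lem:ip}
There is a constant $\gamma>0$ such that the following holds for all sufficiently large $m$, all $k$, and every orthogonal $k\times k$ matrix $W$. Alice has $x_1,\dots,x_m$ and Bob has $y_1,\dots,y_m$, all independent and uniform in $\{\pm1\}^k$. Let $N=mk$ and $\Psi=\sum_ix_i^\top Wy_i$. Estimating $\Psi$ to within $\sqrt N$ with failure probability at most $\gamma$ takes $\Omega(N)$ bits of communication.
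\end{lemma}
\begin{proof}
Let $\rho=100/\sqrt N$. Arrange $N$ Gaussian pairs into vectors $g_i,g_i'\in\R^k$ for $i\in[m]$. The players run the protocol on $x_i=\sign(g_i)$ and $y_i=\sign(W^\top g_i')$. At correlation $0$ these inputs are independent and uniform, so $\E\Psi=0$ and $\Var\Psi=N$.

At correlation $\rho$, the formula for the correlation of Gaussian signs gives
\[
\E\Psi=m\sum_{a,b}W_{ab}\cdot\frac2\pi\arcsin(\rho W_{ab})\ge\frac2\pi\rho N>63\sqrt N.
\]
For $d$ pairs, the likelihood ratio of correlation $\rho$ to correlation $0$ has second moment $(1-\rho^2)^{-d}\le e^{2\rho^2d}$ under correlation $0$. We apply Cauchy--Schwarz with this bound twice.

First, $\E(x_i^\top Wy_i)^4\le3k^2$ at correlation $0$, and $e^{2\rho^2k}\le3$ for large $m$. Hence $\E(x_i^\top Wy_i)^2\le3k$ at correlation $\rho$. The $m$ summands are independent, so $\Var\Psi\le3N$. Second, the protocol fails at correlation $\rho$ with probability at most $(\gamma e^{20000})^{1/2}$, which is below $1/10$ for a small constant $\gamma$.

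By Chebyshev's inequality, comparing the output with $30\sqrt N$ distinguishes the two correlations with probability at least $2/3$. Now apply Lemma~\ref{lem:hlps}.
\end{proof}

\subsection{Graph Construction}\label{sec:graph}

Split $[m]$ into $m/k$ batches of size $k$. For one batch, let $A$ and $B$ be the $k\times k$ matrices whose columns are the corresponding $x_i$ and $y_i$. Each batch gives a signed graph with unit weights on its own vertices.
\begin{itemize}
\item \emph{General case.} There are two parts of size $k$, and each pair of vertices in different parts is joined by two edges. One takes its sign from $A$ and the other from $B$. We set $W=I$.
\item \emph{Simple case.} The graph is complete tripartite, with parts $V_1,V_2,V_3$ of size $k$. The signs are $H_k$ on $V_1\times V_2$, $A$ on $V_1\times V_3$, and $B$ on $V_2\times V_3$. We set $W=H_k/\sqrt k$.
\end{itemize}
Let $G$ be the $w$-lift of the disjoint union over all batches. In the second case $G$ is simple. In both cases the signed graph is $2k$-regular, and we put $\beta=2k+w$.

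\begin{lemma}\label{lem:signal2}
Let $\alpha=2/\beta^2$ in the general case and $\alpha=2\sqrt k/\beta^3$ in the simple case. There is a number $\mu$, not depending on the inputs, such that for uniform inputs
\[
\frac{\mu-\ln\tau(G)}{\alpha}=\Psi+\zeta,\qquad\text{where}\quad\E\,\zeta^2=O(N/C^2).
\]
The implied constant does not depend on $C$.
\end{lemma}
\begin{proof}
Let $S$ be the signed adjacency matrix. We have $\norm S\le2k\le\beta/2$, even if the signs range over $[-1,1]$. Let $\varphi(z)=\ln(1-z)+z+z^2/2+z^3/3$. Since $\tr S=0$, Lemma~\ref{lem:lift} gives a constant $c'$ with
\[
\ln\tau(G)=c'-\frac{\tr S^2}{2\beta^2}-\frac{\tr S^3}{3\beta^3}+g,\qquad g=\tr\varphi(S/\beta).
\]
In the general case $\tr S^2=4N+4\Psi$, and $\tr S^3=0$ because the signed graph is bipartite. In the simple case $\tr S^2=6N$, and summing over signed triangles gives $\tr S^3=6\sqrt k\,\Psi$. In both cases, then, $\ln\tau(G)=c''-\alpha\Psi+g$ for a constant $c''$.

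It remains to bound $\Var g$. On $[-1/2,1/2]$,
\[
|\varphi'(z)|=\frac{|z|^3}{1-z}\le2|z|^3,\qquad\varphi''(z)=-\frac{z^2(3-2z)}{(1-z)^2}\le0.
\]
The trace of a concave function of a symmetric matrix is concave, so $g$ is concave in the players' signs. Its derivative in a sign on the pair $uv$ is $(2/\beta)\,\varphi'(S/\beta)_{uv}$. Each pair carries at most two signs, so
\[
\norm{\nabla g}^2\le\frac4{\beta^2}\norm{\varphi'(S/\beta)}_F^2\le\frac{16\tr S^6}{\beta^8}.
\]
The block of $S$ for one batch has dimension at most $3k$ and norm at most $\norm A+\norm B+\sqrt k$. A uniformly random $k\times k$ sign matrix satisfies $\E\norm A^6=O(k^3)$~\cite[Theorem 4.4.5]{Ver18}. Hence $\E\tr S^6=O(mk^3)$, and Lemma~\ref{lem:poincare} gives $\Var g=O(Nk^2/\beta^8)$.

Set $\mu=c''+\E g$. In both cases $\alpha\ge2\sqrt k/\beta^3$, so $\E\,\zeta^2=\Var g/\alpha^2=O(Nk/\beta^2)=O(N/C^2)$.
\end{proof}

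\subsection{Reducing Inner Product to Tree Counting}\label{sec:red}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Assume $\eps\le\alpha\sqrt N/2$. Since $\beta=(C+2)k$, this is condition~\eqref{eq:k}, with $t=3$ in the general case and $t=4$ in the simple case. Bob owns the edges of $G$ that come from his signs, and Alice owns the rest.

Given a $p$-pass algorithm with space $s$, the players simulate $O(1)$ copies of it using $O(ps)$ bits. They obtain an $\eps$-estimate of $\tau(G)$ with failure probability at most $\gamma/2$. For large $C$, Lemma~\ref{lem:signal2} gives $|\zeta|\le\sqrt N/2$ except with probability $\gamma/2$. The players thus learn $\Psi$ to within $\sqrt N$, and Lemma~\ref{lem:ip} gives $ps=\Omega(N)$.
\end{proof}

\section{Almost Matching Upper Bounds}

We finish by showing that one data structure attains all four lower bounds.

\Upper*

For a symmetric matrix $M$ and a positive semidefinite matrix $A$, define the seminorm
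\[
\norm M_A=\norm{A^{1/2}MA^{1/2}}_F=\sqrt{\tr(MAMA)}.
\]
For $A,B\succeq0$ we have $\tr(MAMB)=\norm{A^{1/2}MB^{1/2}}_F^2\ge0$. Consequently
\begin{equation}\label{eq:super}
\norm M_A^2+\norm M_B^2\le\norm M_{A+B}^2,
\end{equation}
and in particular $\norm M_A$ is monotone in $A$. For a random variable $X$, write $\rms(X)=(\E X^2)^{1/2}$.

\subsection{A Sparsifier for Trace Queries}

The following step is the sampling scheme of~\cite{CGP18}. We prove the guarantee that we need for matrix queries. Laplacians in this subsection are not reduced.

\begin{lemma}\label{lem:halve}
Let $K\ge8$ be an integer. There are $\eta_0=\tO(K^{-1/2})$ and $\sigma_0=\tO(1/K)$ with the following property. Every simple $n$-vertex graph with at least $4nK$ edges has a nonempty subgraph $X$ of minimum degree at least $K$, and a random reweighting of $X$ with weights in $\{0,1,2\}$, such that:
\begin{enumerate}
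\item the reweighting preserves weighted degrees and keeps at most $3/4$ of the edges of $X$;
\item the change $Z$ in the Laplacian $L_X$ always satisfies $-\eta_0L_X\preceq Z\preceq\eta_0L_X$;
\item $\E Z=0$, and $\rms(\tr(MZ))\le\sigma_0\norm M_{L_X}$ for every symmetric $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Finding $X$.}
Take a bipartite subgraph with $m_0\ge2nK$ edges, and let $\phi=1/(8\log_2n)$. Repeat two operations while possible. If a non-isolated vertex has degree below $K$, delete its edges. If a component has a cut of conductance below $\phi$, delete the edges of the cut.

The first operation deletes fewer than $nK\le m_0/2$ edges in total. For the second, charge $\phi$ to every edge endpoint on the side of smaller volume. Each charge at least halves the volume of that endpoint's component, so an endpoint is charged at most $2\log_2n$ times. The second operation thus deletes at most $2m_0\cdot\phi\cdot2\log_2n=m_0/2$ edges. So some component $X$ with an edge survives.

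Restrict all matrices to $V(X)$. Let $d_u\ge K$ be the degrees in $X$, and let $D$ be their diagonal matrix. Let $P$ be the linear map that subtracts from a vector its degree-weighted mean. Cheeger's inequality gives
\begin{equation}\label{eq:cheeger}
P^\top DP\preceq L_X/\lambda,\qquad\text{where}\quad\lambda=\phi^2/2.
\end{equation}

{\noindent\bf Reweighting.}
Let $\nu=|V(X)|$. A graph with $\nu$ vertices and at least $2\nu$ edges has a subgraph of minimum degree at least $3$, and hence a cycle of length at most $\ell=2\log_2n+2$. Greedily extract edge-disjoint cycles of this kind until fewer than $2\nu$ edges remain. The remaining edges keep weight $1$, and they are at most half of the edges of $X$.

Each cycle $c$ is even. A sign $\xi_c$ selects one of its two alternating matchings to get weight $2$, and the other gets weight $0$. This proves part 1. We have $Z=\sum_c\xi_cZ_c$, where $Z_c$ is symmetric, has entries $\pm1$ on the edges of $c$, and is zero elsewhere. The rows of $Z_c$ sum to zero, so $Z_c=P^\top Z_cP$.

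First let the signs be independent and uniform, and put $Y_c=D^{-1/2}Z_cD^{-1/2}$. We have $\norm{Z_c}\le2$ and $D^{-1}\preceq I/K$, and each vertex $u$ lies on at most $d_u/2$ cycles. Hence
\[
\sum_cY_c^2\preceq\frac1KD^{-1/2}\Bigl(\sum_cZ_c^2\Bigr)D^{-1/2}\preceq\frac2KI.
\]
The matrix Rademacher inequality~\cite{Tro12} states that $\Pr[\norm{\sum_c\xi_cY_c}>b]\le2\nu e^{-b^2/(2v)}$ whenever $\norm{\sum_cY_c^2}\le v$. So the event $\norm{\sum_c\xi_cY_c}\le b$ has probability at least $1/2$ for $b=2\sqrt{\ln(4n)/K}$. We draw the signs conditioned on this event. Then
\[
|x^\top Zx|=|(Px)^\top Z(Px)|\le b\,(Px)^\top D(Px)\le(b/\lambda)\,x^\top L_Xx,
\]
which is part 2 with $\eta_0=b/\lambda$.

\medskip
{\noindent\bf Variance.}
The conditioning event is invariant under $\xi\mapsto-\xi$, so $\E Z=0$. Conditioning at most doubles second moments. Put $M'=PMP^\top$, so that $\tr(MZ_c)=\tr(M'Z_c)$. By Cauchy--Schwarz on each cycle,
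\[
\E\,(\tr MZ)^2\le2\sum_c(\tr M'Z_c)^2\le8\ell\sum_{uv\in E(X)}(M'_{uv})^2
\le\frac{4\ell}{K^2}\sum_{u,v}d_ud_v(M'_{uv})^2=\frac{4\ell}{K^2}\norm M_{P^\top DP}^2.
\]
By~\eqref{eq:cheeger}, part 3 holds with $\sigma_0=2\sqrt\ell/(\lambda K)$.
\end{proof}

The \emph{$K$-core} of $G$ is the largest vertex set $U$ in which every vertex has at least $K$ distinct neighbors. Let $L_U\preceq L_G$ be the Laplacian of the induced graph $G[U]$, padded with zeros.

\begin{lemma}\label{lem:sketch}
Let $K$ be at least a sufficiently large power of $\log n$. There are $\eta=\tO(K^{-1/2})$ with $\eta\le1/12$, and $\sigma=\tO(1/K)$, with the following property. In one pass and $\tO(nK)$ bits, one can compute a graph $\widehat G$ such that $Z=L_{\widehat G}-L_G$ satisfies:
\begin{enumerate}
\item $Z$ always has zero diagonal, vanishes outside $U\times U$, and obeys $-\eta L_U\preceq Z\preceq\eta L_U$;
\item $\rms(\tr(MZ))\le\sigma\norm M_{L_U}$ for every fixed symmetric $M$.
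\end{enumerate}
\end{lemma}
\begin{proof}
We keep buffers indexed by a stage $j\ge0$ and a weight $2^i$. An arriving edge is split according to the binary expansion of its weight, and the pieces enter stage $0$. Edges enter buffers one at a time, subject to two rules.
\begin{itemize}
\item If a buffer holds two parallel edges, they leave it and enter the next stage as one edge of twice the weight.
\item Otherwise, if a buffer holds $4nK$ edges, we apply Lemma~\ref{lem:halve} to it with fresh randomness. All edges of $X$ leave the buffer. Those of nonzero new weight enter the next stage, with their weights multiplied accordingly.
\end{itemize}
The output $\widehat G$ consists of the edges in the buffers at the end.

Both rules preserve total weight, so $O(\log n)$ weights occur. Each stage passes on at most $3/4$ as many edges as it receives, so there are at most $J=O(\log n)$ stages. This gives the space bound.

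For each application of the second rule, let $L_X$ and $Z_X$ include the weight factor $2^i$. Then $Z=\sum_XZ_X$. Every $X$ has minimum degree at least $K$ and uses only pairs adjacent in $G$, so it lies inside $U$. Thus $Z$ has zero diagonal and vanishes outside $U\times U$.

Let $L^{(j)}$ be the Laplacian of all edges inside $U$ that ever enter stage $j$. Each of these edges is consumed at most once. Therefore
\[
L^{(0)}=L_U,\qquad L^{(j+1)}\preceq(1+\eta_0)L^{(j)},\qquad\sum_{X\text{ at stage }j}L_X\preceq L^{(j)}.
\]
Set $\eta=2J\eta_0$, which is at most $1/12$ by the assumption on $K$. Then $L^{(j)}\preceq2L_U$ for every stage and every outcome of the randomness. Summing part 2 of Lemma~\ref{lem:halve} over all $X$ proves part 1.

In order of time, the numbers $\tr(MZ_X)$ form a martingale difference sequence of bounded length. By part 3 of Lemma~\ref{lem:halve} and~\eqref{eq:super},
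\[
\E\,(\tr MZ)^2\le\sigma_0^2\,\E\sum_X\norm M_{L_X}^2\le\sigma_0^2\,J\,\norm M_{2L_U}^2=4J\sigma_0^2\norm M_{L_U}^2.
\]
This is part 2 with $\sigma=2\sqrt J\sigma_0$.
\end{proof}

\subsection{Expanding the Log-Determinant}

The graph $\widehat G$ is connected if and only if $G$ is. If it is disconnected we output $0$, so assume that $G$ is connected. From now on all Laplacians, including $L_U$, are reduced. Lemma~\ref{lem:sketch} still applies, by padding $M$ with a zero row and column.

Let $L$ be the reduced Laplacian of $G$. Let $L_0,\dots,L_r$ come from independent runs of Lemma~\ref{lem:sketch}, and put
\[
Z_i=L_i-L,\qquad\Delta=L_0^{-1/2}LL_0^{-1/2}-I,\qquad\Delta_i=L_0^{-1/2}L_iL_0^{-1/2}-I.
\]
We have $L_U\preceq L\preceq2L_0$. The matrices $\Delta$ and $\Delta_i$ have norm at most $\theta=3\eta\le1/4$. Hence
\begin{equation}\label{eq:taylor}
\Bigl|\,\ln\tau(G)-\ln\det L_0-\sum_{j=1}^r\frac{(-1)^{j+1}}j\tr\Delta^j\Bigr|\le n4^{-r}.
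\end{equation}
Our default estimate for $\tr\Delta^j$ is $T_j=\tr(\Delta_1\Delta_2\cdots\Delta_j)$.

\begin{lemma}\label{lem:terms}
For $1\le j\le r$, we have $\rms(T_j-\tr\Delta^j)\le2j\sigma\theta^{j-1}\sqrt n$.
\end{lemma}
\begin{proof}
Telescoping gives
\[
T_j-\tr\Delta^j=\sum_{i=1}^j\tr\bigl(\Delta_1\cdots\Delta_{i-1}(\Delta_i-\Delta)\Delta^{j-i}\bigr)=\sum_{i=1}^j\tr(M_iZ_i).
\]
Here $M_i=L_0^{-1/2}Y_iL_0^{-1/2}$, and $Y_i$ is the symmetric part of $\Delta^{j-i}\Delta_1\cdots\Delta_{i-1}$. The matrix $M_i$ is independent of $Z_i$, and
\[
\norm{M_i}_{L_U}\le\norm{M_i}_{2L_0}=2\norm{Y_i}_F\le2\theta^{j-1}\sqrt n.
\]
Apply Lemma~\ref{lem:sketch} to each summand, conditioned on $M_i$.
\end{proof}

For simple graphs we use one more fact.

\begin{lemma}\label{lem:diag}
If $G$ is simple, then one can compute from $L_0$ a diagonal matrix $\Lambda$ such that
\[
\norm{L_0^{-1}-\Lambda}_{L_U}\le\theta\sqrt n+\sqrt{n/K}\qquad\text{and}\qquad\norm{L_U^{1/2}\Lambda L_U^{1/2}}\le2.
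\]
\end{lemma}
\begin{proof}
Let $U'$ be $U$ without the root, and let $\Sigma$ be the Schur complement of $L$ onto $U'$. Put $\Lambda_{uu}=1/\Sigma_{uu}$ for $u\in U'$, and $\Lambda_{uu}=0$ otherwise.

We first check that $\Lambda$ can be computed. The sparsifier preserves the weighted degrees within $U$ and changes no edge with an endpoint outside $U$. So $U$ is also the largest set that induces minimum weighted degree at least $K$ in the sparsifier. The Schur complement of $L_0$ onto $U'$ is $\Sigma$ plus the corresponding block of $Z_0$, and so it has the same diagonal as $\Sigma$.

The value $x^\top\Sigma x$ is the minimum of the quadratic form of $L$ over all extensions of $x$. Hence $\Sigma\succeq L_U$ on $U'$, and $\Sigma_{uu}\ge K$. For $v\in U'$, let $f_v(z)$ be the probability that a random walk from $z$ first meets $U'\cup\{\text{root}\}$ at $v$, with time zero included. This is the harmonic extension of the indicator of $v$, so
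\[
\Sigma_{uv}=\deg(u)\,\mathbf 1[u=v]-\sum_{z\sim u}f_v(z).
\]
Since $\sum_vf_v(z)\le1$, the symmetric matrix $\Sigma$ has nonnegative row sums and nonpositive off-diagonal entries. Thus $\sum_{u\ne v}|\Sigma_{uv}|\le\Sigma_{vv}$ for each $v$. It follows that $L_U\preceq\Sigma\preceq2\Lambda^{-1}$ on $U'$, which proves the second bound.

The block of $L^{-1}$ on $U'$ is $\Sigma^{-1}$. With $u,v$ ranging over $U'$,
\begin{align*}
\norm{L^{-1}-\Lambda}_{L_U}^2
&\le\norm{\Sigma^{-1}-\Lambda}_\Sigma^2=\tr\bigl((I-\Lambda\Sigma)^2\bigr)=\sum_{u\ne v}\frac{\Sigma_{uv}^2}{\Sigma_{uu}\Sigma_{vv}}\\
&\le\frac1K\sum_z\sum_vf_v(z)\sum_{u\sim z,\ u\ne v}\frac{|\Sigma_{uv}|}{\Sigma_{vv}}\le\frac nK.
\end{align*}
The last step uses simplicity: each $u$ occurs at most once in the innermost sum. Finally, $\norm{L_0^{-1}-L^{-1}}_{L_U}\le\norm{L_0^{-1}-L^{-1}}_L=\norm\Delta_F\le\theta\sqrt n$.
\end{proof}

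\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If the relevant $s_t$ equals $n^2$, store the graph. Otherwise $\eps\ge n^{-3/2}$, and we choose $r=O(\log n)$ so that the right side of~\eqref{eq:taylor} is at most $\eps/4$. The first pass computes $L_0,\dots,L_r$ in $\tO(nK)$ bits. Write $M=L_0^{-1}$.

A second pass, when available, can evaluate any affine function of $L$ with known coefficients by adding one term per edge. The coefficients used below are polynomially bounded. So $O(\log n)$-bit counters keep the total rounding error below $\eps/4$, and we otherwise treat these evaluations as exact.

In each of the four settings, we estimate the sum in~\eqref{eq:taylor} with rms error $\tO(\sqrt n/K^{t/2})$. By Lemma~\ref{lem:terms}, using $T_j$ for all $j\ge j_0$ contributes $\tO(\sqrt n/K^{(j_0+1)/2})$ to this error, for $j_0\in\{1,2,3\}$.

\medskip
{\noindent\bf General graphs, one pass ($t=2$).}
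Use $T_j$ for all $j\ge1$.

\medskip
{\noindent\bf General graphs, two passes ($t=3$).}
Evaluate $\tr\Delta=\tr(ML)-(n-1)$ in the second pass, and use $T_j$ for $j\ge2$.

\medskip
{\noindent\bf Simple graphs, one pass ($t=3$).}
Use $T_j$ for all $j\ge1$. Since $Z_1$ has zero diagonal,
\[
T_1-\tr\Delta=\tr(MZ_1)=\tr((M-\Lambda)Z_1).
\]
By Lemmas~\ref{lem:sketch} and~\ref{lem:diag}, this has rms $\tO(\sqrt n/K^{3/2})$.

\medskip
{\noindent\bf Simple graphs, two passes ($t=4$).}
Evaluate $\tr\Delta$ in the second pass, and use $T_j$ for $j\ge3$. It remains to estimate $\tr\Delta^2=\tr(MLML)-2\tr(ML)+n-1$. We use a debiasing identity of the kind found in~\cite{GMR25}:
\[
\tr(MLML)=\tr(ML_1ML)+\tr(MLML_2)-\tr(ML_1ML_2)+\tr(MZ_1MZ_2).
\]
The first three terms on the right are affine in $L$, so we evaluate them exactly. We replace the last term by
\[
\tr(\Lambda Z_1\Lambda Z_2)=\sum_{u\ne v}\Lambda_{uu}\Lambda_{vv}\,(L_1-L)_{uv}\,(L_2-L)_{uv}.
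\]
This too is affine in $L$, because $L_{uv}^2=-L_{uv}$ for $u\ne v$ in a simple graph. The error of the replacement is $\tr(YZ_2)$, where
\[
Y=MZ_1M-\Lambda Z_1\Lambda=(M-\Lambda)Z_1M+\Lambda Z_1(M-\Lambda)
\]
is symmetric and independent of $Z_2$. By Lemma~\ref{lem:sketch}, $Z_1=L_U^{1/2}Z'L_U^{1/2}$ for some $Z'$ with $\norm{Z'}\le\eta$. Both $L_U^{1/2}ML_U^{1/2}$ and $L_U^{1/2}\Lambda L_U^{1/2}$ have norm at most $2$. Therefore
\[
\norm Y_{L_U}\le4\eta\,\norm{M-\Lambda}_{L_U}=\tO(\sqrt n/K),
\]
and Lemma~\ref{lem:sketch} gives $\rms(\tr(YZ_2))=\tO(\sqrt n/K^2)$.

\medskip
In every setting, choose $K=\tO((n/\eps^2)^{1/t})$ large enough that Lemma~\ref{lem:sketch} applies and the rms error is at most $\eps/4$. By Chebyshev's inequality, the random error is at most $\eps/2$ with probability at least $3/4$. Adding the truncation and rounding errors, we obtain $\ln\tau(G)$ to within $\eps$, using $\tO(nK)=\tO(s_t)$ bits.
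\end{proof}

\end{document}
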